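\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\MeV}{\,\mathrm{MeV}}

\title{Two-sided bounds on the couplings of the $\sigma$ meson\\
to scalar operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The couplings of the $\sigma$ pole to $\bar qq$ and $\theta^\mu_\mu$ are
bounded from above and below, with no coupled-channel model and no
truncated polynomial. Chiral symmetry and $\pi\pi$ scattering are shown to
force both to be large, whatever the composition of the resonance. One
lattice value of the trace form factor then gives
$|C^\theta_\sigma|=194^{+12}_{-10}$ MeV, about half the previous uncertainty.
\end{abstract}

\section{Introduction}
The Roy equations have fixed the position of the $\sigma$ pole
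\cite{CCL,GKPR}, but its quark and gluon content is still debated.
Moussallam \cite{M1,M2} proposed to probe this content through the residues
of scalar correlators, written as
\begin{equation}
\langle0|\bar uu+\bar dd|\sigma\rangle=\sqrt2B_0C^{uu}_\sigma,\qquad
\langle0|\bar ss|\sigma\rangle=B_0C^{ss}_\sigma,\qquad
\langle0|\theta^\mu_\mu|\sigma\rangle=m_\sigma^2C^\theta_\sigma .
\end{equation}
He related these couplings to pion form factors at the pole, which he
computed with the method of ref.~\cite{DGL}. That calculation needs a
two-channel $T$-matrix extrapolated to infinite energy, a polynomial cut
off at first degree, and leading-order chiral values for the kaon form
factors. Recent dispersive studies of the trace form factor also use a
two-channel Omn\`es matrix \cite{Cao,Liu}, while ref.~\cite{SZ} fits a pole
and a background to lattice data. I know of no later determination of the
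three pole couplings that is more precise than ref.~\cite{M1}, or that
bounds the error made above the $K\bar K$ threshold.

Such a bound is derived below. The tool is the method of unitarity bounds
\cite{Okubo}, combined with Watson's theorem as in
refs.~\cite{Caprini00,Abbas}, where complex points were considered in order
to exclude zeros. The closest work is that of Caprini \cite{Caprini18},
who applied the method to the pion scalar form factor and the light quark
masses. Residues of poles below threshold were bounded in
ref.~\cite{Lellouch}, and resonance poles served as input in
ref.~\cite{CGLebed}. What is new here is the application to second-sheet
residues and to $\theta^\mu_\mu$, together with the observation that makes
it effective. The allowed values at the $\sigma$ pole fill a very thin
ellipse. This ellipse stays far from the origin, and one well-chosen
spacelike datum turns its long axis into an uncertainty on the phase of the
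coupling rather than on its modulus.

\section{Allowed values of a form factor at the pole}
Let $j$ be one of the three operators, $\Pi(s)$ its correlator, and
$\langle0|j|\pi^a\pi^b\rangle=\delta^{ab}F(s)$. Put $s_\pi=4m_\pi^2$,
$s_K=4m_K^2$ and $\sigma_\pi=\sqrt{1-s_\pi/s}$. Only three properties are
used.
\begin{itemize}
\item[a)] $F$ is real-analytic in the plane cut along $[s_\pi,\infty)$,
continuous up to each side of the cut, and polynomially bounded.
\item[b)] On $[s_\pi,s_K]$, $e^{-i\delta(s)}F(s+i0)$ is real, with $\delta$
H\"older continuous and $\delta(s_\pi)=0$. Neglecting four-pion states
below $s_K$, as in ref.~\cite{M1}, $\delta$ is the phase shift $\delta_0^0$.
\item[c)] Two-pion states contribute $3\sigma_\pi|F|^2/32\pi$ to $\im\Pi$
and all other contributions are positive. Hence, for $Q^2>0$,
\begin{equation}\label{moment}
\frac{3}{32\pi^2}\int_{s_K}^\infty\frac{\sigma_\pi|F|^2\,ds}{(s+Q^2)^n}
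\le\chi\equiv\frac{\Pi^{(n-1)}(-Q^2)}{(n-1)!},
\end{equation}
with $n=3$ for the quark densities and $n=4$ for $\theta^\mu_\mu$.
\end{itemize}
Nothing is assumed about the phase above $s_K$, the number of channels or
the zeros of $F$.

The variables
\begin{equation}
u=\sqrt{1-s/s_K},\qquad w=\frac{1-u}{1+u}
\end{equation}
map the plane cut along $[s_K,\infty)$ onto $\re u>0$ and $|w|<1$. With
$u_\pi=u(s_\pi)$ and $u_Q=u(-Q^2)$, define
\begin{gather}
L(s)=\frac{u(s)}{\pi}\int_{s_\pi}^{s_K}\frac{\delta(s')\,ds'}{u(s')(s'-s)}
=\frac1\pi\int_{-u_\pi}^{u_\pi}
\frac{\delta\big(s_K(1-u'^2)\big)\,du'}{u-u'},\label{L}\\
\phi(s)=\frac{[u(1+u)(u+u_\pi)]^{1/2}}{(u+u_Q)^n},\qquad
W(s)=e^{L(s)-L(0)}\,\frac{\phi(0)}{\phi(s)},\qquad
g(w)=\frac{F(s)}{W(s)}.
\end{gather}
The second form of $L$ is the Cauchy integral of an even H\"older density
which vanishes at the end points. So $L$ is bounded, its imaginary part on
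the elastic cut is $\delta$, and it is purely imaginary for $s>s_K$. By b)
and the reflection principle $g$ has no elastic cut. It is analytic in the
unit disc and has real Taylor coefficients.

For $s>s_K$ one has $w=e^{it}$, with
\[
\frac{ds}{dt}=s_K|u|\,|1+u|^2,\qquad
\sigma_\pi=\frac{|u+u_\pi|}{|1+u|},\qquad s+Q^2=s_K|u+u_Q|^2 .
\]
Therefore $\sigma_\pi(s+Q^2)^{-n}ds=s_K^{1-n}|\phi|^2dt$, and
eq.~\eqref{moment} becomes
\begin{equation}\label{norm}
\|g\|^2\equiv\int_{-\pi}^{\pi}\frac{dt}{2\pi}|g|^2\le M^2\equiv
\frac{\chi}{\nu_n},\qquad
\nu_n=\frac{3(1+u_\pi)\,e^{-2L(0)}}{16\pi s_K^{n-1}(1+u_Q)^{2n}} .
\end{equation}
By a), $g$ is a bounded function times powers of linear functions of $w$
with no zeros in the open disc. Smirnov's theorem \cite{Duren} then places
it in the Hardy space $H^2$, so that $\|g\|^2$ is the sum of the squares of
its Taylor coefficients.

Known values of $F$ are incorporated by the classical Takenaka--Malmquist
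expansion. For $-1<x<1$ let $b_x(w)=(w-x)/(1-xw)$. Any $f\in H^2$ with real
coefficients can be written
\[
f=a\,\frac{\sqrt{1-x^2}}{1-xw}+b_xf_1,\qquad a=\sqrt{1-x^2}\,f(x).
\]
The first term is orthogonal to all functions vanishing at $x$, and
$|b_x|=1$ on the circle, so $\|f\|^2=a^2+\|f_1\|^2$. Applying this step at
the points $0,0,x$ in turn gives
\begin{gather}
g=p+Bh,\qquad \|h\|^2\le\rho^2\equiv M^2-\textstyle\sum_ia_i^2,\label{dec}\\
p=a_0+a_1w+a_2\frac{w^2\sqrt{1-x^2}}{1-xw},\qquad B=w^2b_x(w),\nonumber\\
a_0=F(0),\quad a_1=4s_KF'(0)-\lambda_nF(0),\quad
a_2=\frac{\sqrt{1-x^2}}{x^2}\,\big[g(x)-a_0-a_1x\big],\nonumber
\end{gather}
where $\lambda_n=dW/dw$ at $w=0$. If only $F(0)$ is known one stops at
$p=a_0$, $B=w$. If $F(0)$ and $F'(0)$ are known one stops at
$p=a_0+a_1w$, $B=w^2$.

Now let $\zeta$ be the image of a complex pole. From here on $p$ and $B$
denote the values at $\zeta$, and $r=\rho|B|$, $\psi=\arg(B/p)$. Since the
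coefficients of $h$ are real, the Cauchy--Schwarz inequality gives, for
every angle $\alpha$,
\begin{gather}
\big|\re\, e^{-i\alpha}\big(g(\zeta)-p\big)\big|\le r\,K(\arg B-\alpha),
\label{ellipse}\\
K(\beta)^2=\sum_{k\ge0}\big(\re\, e^{i\beta}\zeta^k\big)^2
=\frac12\Big[\frac1{1-|\zeta|^2}+\re\frac{e^{2i\beta}}{1-\zeta^2}\Big].
\nonumber
\end{gather}
These inequalities describe an ellipse centred at $p$, with semi-axes
$rK_\pm$, where $2K_\pm^2=(1-|\zeta|^2)^{-1}\pm|1-\zeta^2|^{-1}$.
Taking $\alpha=\arg p$, then $\alpha=\arg B+\pi/2$, and finally expanding
$|p+Bh|^2$, one obtains
\begin{align}
|g(\zeta)|&\ge|p|-rK(\psi),\label{low1}\\
|g(\zeta)|&\ge|p|\,|\sin\psi|-rK(\pi/2),\label{low2}\\
|g(\zeta)|^2&\le|p|^2+2|p|\,rK(\psi)+r^2K_+^2 .\label{up}
\end{align}

No smaller closed region than the ellipse follows from a)--c) and the data.
Indeed, the rational functions $h=\sum_k\re(c\,\zeta^k)w^k$,
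$c\in\mathbb C$, form the orthogonal complement of the kernel of the map
$h\mapsto h(\zeta)$. They therefore reach every interior point of the
ellipse with $\|h\|<\rho$. The corresponding $F=Wg$ reproduces the data and
obeys a)--c), except for a singularity $u^{-1/2}$ at $s_K$. This is removed
by subtracting $g(1)\,\epsilon/(1+\epsilon-w)$ from $h$, a term whose norm
is $O(\sqrt\epsilon)$.

\section{Phase integral and QCD moments}
To allow a direct comparison I keep the pole parameters of ref.~\cite{M1},
$\sqrt{z_\sigma}=(442-274i)$ MeV and $|\dot S^0_0(z_\sigma)|=2.32\pm0.14$
GeV$^{-2}$, with $m_\sigma=442$ MeV. The residue formula of that reference
reads
\begin{equation}\label{res}
|\langle0|j|\sigma\rangle|=N|F(z_\sigma)|,\qquad
N=\bigg|\frac{3\sqrt{s_\pi/z_\sigma-1}}{16\pi\dot S_0^0(z_\sigma)}\bigg|^{1/2}
=0.1565\GeV .
\end{equation}
With $s_\pi=0.0779$ and $s_K=0.983$ GeV$^2$ one finds
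\begin{equation}
\zeta=0.02325-0.06850\,i,\qquad K_+=1.000,\qquad K_-\simeq K(\pi/2)=0.0686 .
\end{equation}
The ellipse is thus about fifteen times longer than it is wide.

The substitution $s'=s_\pi+(s_K-s_\pi)\sin^2\varphi$ removes both threshold
square roots from eq.~\eqref{L}. The midpoint rule with
$\varphi_k=5^\circ,15^\circ,\dots,85^\circ$ then gives a sum that can be
done by hand,
\begin{equation}
L(s)\simeq u(s)\sum_{k=1}^9\frac{c_k}{s_k-s},\qquad
c_k=\tfrac19\sqrt{s_K(s_K-s_\pi)}\;\delta_k\sin\varphi_k ,
\end{equation}
with $\delta_k$ in radians. The entries are listed in table~\ref{tab:ph}.
The first five phases come from the Roy solution of ref.~\cite{CGL},
\[
\tan\delta=\sigma_\pi\,(0.220+0.268q^2-0.0139q^4-0.00139q^6)\,
\frac{32.77}{36.77-s/m_\pi^2},\qquad q^2=\frac{s}{s_\pi}-1 .
\]
The last four are my interpolation between the values $83^\circ$ at 0.8 GeV
and $200^\circ$ at $s_K$ of ref.~\cite{M1}, with deliberately wide errors.
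The integrand is even at $\varphi=0$, so the Euler--Maclaurin corrections
come only from the upper end. The leading one amounts to shifting
$\delta_9$ by about $2^\circ$.

\begin{table}[ht]\centering\small
\begin{tabular}{c|ccccccccc}\hline\hline
$s_k$ & .0848&.1385&.2396&.3757&.5305&.6852&.8213&.9224&.9761\\
$\delta_k$ (deg)&4.01&17.05&37.74&58.12&73.07&88(5)&103(12)&128(20)&175(35)\\
$10^3c_k$&0.639&8.07&29.18&60.98&94.5&131.9&170.8&226.2&318.9\\\hline\hline
\end{tabular}
\caption{Nodes and weights of the phase integral ($s_k$ and $c_k$ in GeV$^2$).}
\label{tab:ph}
\end{table}

In GeV units the sums are $L(0)=1.500$, $L'(0)=2.157$, $L(-1)=0.836$ and
$L(z_\sigma)=1.380-0.473\,i$. Choosing $Q=2$ GeV, they lead to
\begin{equation}\label{W}
\begin{array}{lllll}
n=3:&|W(z_\sigma)|=0.8875,&\lambda_3=8.646,&\nu_3=5.10\times10^{-6},&\\
n=4:&|W(z_\sigma)|=0.8735,&\lambda_4=8.031,&\nu_4=4.90\times10^{-7},&
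W(-1)=0.579 .
\end{array}
\end{equation}
The scattering input induces an error of about $3.5\%$ on the couplings,
most of which cancels in their ratios. The residue contributes $3\%$, the
pole position about $1\%$, and a $3\%$ rescaling of the first five phases
about $1\%$. Moving the last four phases together by their errors shifts
the central values by about $0.5\%$ or less and rescales $r$ by $15\%$.

The moments are estimated in perturbation theory with three massless
flavours and $a=\alpha_s(Q)/\pi=0.0955$. For $\bar uu+\bar dd$ (label $l$),
renormalised at $Q$, one has \cite{BCK}
\begin{equation}
\chi_l^{\rm pert}=\frac{3}{8\pi^2Q^2}
\big(1+3.67a+14.2a^2+77.4a^3+512a^4\big)=0.0151\GeV^{-2},
\end{equation}
and half of this for $\bar ss$. The gluonic spectral function of
ref.~\cite{CKS}, multiplied by the squared anomaly coefficient, is
$\im\Pi=(81/32\pi)s^2a_s^2(1+18.3a_s+197a_s^2)$ with
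$a_s=\alpha_s(\sqrt s)/\pi$. The weight $s^2/(s+Q^2)^4$ gives the averages
$3/2$ and $4.29$ for $\ln(s/Q^2)$ and its square, so that
\begin{equation}
\chi_\theta^{\rm pert}=\frac{27a^2}{32\pi^2Q^2}\big(1+11.6a+65a^2\big)
=5.3\times10^{-4}\GeV^{-2}.
\end{equation}
This series converges slowly, and non-perturbative effects can be large in
the gluonic channel \cite{NSVZ}. I therefore adopt
\begin{equation}\label{chis}
\chi_l\le0.018,\qquad\chi_s\le0.009,\qquad\chi_\theta\le1.2\times10^{-3}
\qquad(\mathrm{GeV}^{-2}).
\end{equation}
These margins, $20\%$ for the quark densities and more than a factor of two
for the trace, are estimates and not theorems. Their influence is displayed
below.

\section{Couplings to quark-antiquark operators}
The normalisation $2B_0$ is identified with $F_l(0)$, as it is at leading
order in ref.~\cite{M1}. Its value, $m_\pi^2/\hat m\simeq5.3$ GeV, enters
only through $M$. Dividing both quark form factors by $F_l(0)$,
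eqs.~\eqref{res} and \eqref{W} give
\begin{equation}
|C_\sigma^{uu}|=196.4\,|g_l(\zeta)|\MeV,\qquad
|C_\sigma^{ss}|=277.8\,|g_s(\zeta)|\MeV .
\end{equation}
Suppose first that nothing is known about $F_l$ except its normalisation.
Then $p=1$ and $B=\zeta$, and eq.~\eqref{low2} with $\rho\le M$ becomes
\begin{equation}\label{nduu}
|C_\sigma^{uu}|\ge186\,\Big(1-0.054\sqrt{\chi_l/\chi_l^{\rm pert}}\,\Big)\MeV .
\end{equation}
The $\sigma$ could decouple from $\bar uu+\bar dd$ only if the QCD moment
were at least 340 times its perturbative value. The reason is simple. An
unknown real slope moves $g(\zeta)$ along a line which passes far from the
origin, so a cancellation requires the strongly suppressed higher powers of
$\zeta$.

The slopes can be taken from lattice QCD, which avoids any use of the
two-channel model. The ratio $F_s(0)/F_l(0)$ is $O(m_\pi^2)$ and suppressed
by the Zweig rule, and I take it to be $0\pm0.005$. The singlet and octet
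radii $r_0^2=0.550(50)$ and $r_8^2=0.443(47)$ fm$^2$ of ref.~\cite{Mainz}
give $r_l^2=(2r_0^2+r_8^2)/3=0.514(50)$ fm$^2$, hence $a_1=0.00(84)$. For
the strange density, $6F_s'(0)/F_l(0)=(r_0^2-r_8^2)/3$. This equals
$0.036$ fm$^2$ in ref.~\cite{Mainz} and $0.025(7)$ fm$^2$ in
ref.~\cite{HPQCD}. I use $0.030(12)$ fm$^2$, that is $a_1=0.505(202)$. The
resulting limits are shown in table~\ref{tab:lim}. As a check, the
customary dispersive radius $0.61$ fm$^2$ moves the centre of the ellipse
from 196 to 205 MeV, next to the 206 MeV of ref.~\cite{M1}.

\begin{table}[ht]\centering
\begin{tabular}{cl|cccc|c}\hline\hline
&data&$M$&$|p|$&$\psi$&$r$&limits (MeV)\\\hline
$|C^{uu}_\sigma|$&$F(0)$&11.2&1&$-71.3^\circ$&0.808&175--291\\
&$F(0),F'(0)$&11.2&1.000&$-142.5^\circ$&0.0584&187--206\\
$|C^{ss}_\sigma|$&$F(0),F'(0)$&7.9&0.0365&$-71.3^\circ$&0.0414&8--18\\
$|C^{\theta}_\sigma|$&$F(0),F'(0)$&49.5&0.2712&$-79.1^\circ$&0.258&173--287\\
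&$F(0),F'(0),F(-1)$&49.5&0.2770&$-92.7^\circ$&0.0534&191--201\\\hline\hline
\end{tabular}
\caption{Limits from eqs.~\eqref{low1}--\eqref{up} and \eqref{chis} for
central values of the inputs, rounded outwards. In the last two rows $M$,
$|p|$ and $r$ are in GeV$^2$.}
\label{tab:lim}
\end{table}

\section{Coupling to the trace of the energy-momentum tensor}
In terms of the gravitational form factors of the pion,
$F_\theta=2m_\pi^2A-s(A+3D)/2$. The values $A(0)=1$, $D(0)=-0.97(1)$ and
$A'(0)\simeq1/m_{f_2}^2$ \cite{DL,Cao} give $F_\theta(0)=2m_\pi^2$ and
$F'_\theta(0)=0.98(2)$. The deviation of the slope from unity is an
$O(m_\pi^2)$ effect, to which I have assigned a $100\%$ error. In GeV$^2$,
$a_0=0.0390$ and $a_1=3.54$, while
\begin{equation}
|C_\sigma^\theta|=699.6\,\frac{|g_\theta(\zeta)|}{\mathrm{GeV}^2}\MeV .
\end{equation}
With these two low-energy conditions alone, eq.~\eqref{low2} yields
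\begin{equation}\label{ndth}
|C_\sigma^{\theta}|\ge186\,
\Big(1-0.045\sqrt{\chi_\theta/\chi_\theta^{\rm pert}}\,\Big)\MeV .
\end{equation}
Decoupling would require a moment at least 490 times the perturbative one.

The upper limit is weak at this stage, but a single spacelike value
improves it greatly. By eqs.~\eqref{low1} and \eqref{up}, when
$\psi=\pm\pi/2$ the long axis of the ellipse affects the modulus only at
second order in $r$. For the trace $p$ is roughly $a_1\zeta$, so
$B/p$ has roughly the phase of $\zeta b_x(\zeta)$. The best node therefore
solves $\re[\zeta b_x(\zeta)]=0$, or
\begin{equation}
x^2|\zeta|^2-x\,(1+|\zeta|^2)\re\zeta+\re\zeta^2=0 .
\end{equation}
The root in the disc is $x=-0.171$, which corresponds to $s=-0.98$ GeV$^2$.

This point lies well inside the range of the lattice calculation of
ref.~\cite{Hackett}, performed at $m_\pi\simeq170$ MeV. Those data are
described by $F_\theta(s)=2m_\pi^2+m^2s/(m^2-s)$, with $m=630(60)$ MeV
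after extrapolation to the physical pion mass \cite{BRA}. I use this fit
only to interpolate the data at $s=-1$ GeV$^2$, where it gives
$-0.245(39)$ GeV$^2$. Doubling the error, because only one ensemble was
used, I take
\begin{equation}
F_\theta(-1\GeV^2)=(-0.25\pm0.08)\GeV^2 .
\end{equation}
Then $x=-0.1737$, $a_2=4.71$, $p=0.1023-0.2575\,i$ and $|B|=0.001087$. The
limits become
\begin{equation}
191\MeV\le|C_\sigma^\theta|\le201\MeV .
\end{equation}
They move by about $\pm5$ MeV with the lattice value and by $\pm4$ MeV with
the slope. Even a moment ten times larger than $\chi_\theta^{\rm pert}$
would only widen them to 188--216 MeV.

\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cc}\hline\hline
&this work&ref.~\cite{M1}\\\hline
$|C^{uu}_\sigma|$&$196\pm9\pm4\pm7$&$206\pm4^{+4}_{-6}$\\
$|C^{ss}_\sigma|$&$10^{+8}_{-2}\pm4\pm0.4$&$17\pm5^{+1}_{-7}$\\
$|C^{\theta}_\sigma|$&$194^{+7}_{-3}\pm7\pm7$&$197\pm15^{+21}_{-6}$\\\hline\hline
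\end{tabular}
\caption{Couplings in MeV. In this work the first error is a limit that
covers every behaviour above $s_K$ allowed by eq.~\eqref{chis}, the second
comes from the form-factor data and the third from $\pi\pi$ scattering. The
errors of ref.~\cite{M1} are estimates within the two-channel
representation.}
\label{tab:fin}
\end{table}

The results are compared with ref.~\cite{M1} in table~\ref{tab:fin}.
Combining the errors in quadrature in both columns, the coupling to the
trace goes from $197^{+26}_{-16}$ to $194^{+12}_{-10}$ MeV. For the quark
densities the gain is the removal of the model. The error on
$C^{ss}_\sigma$ is similar to the earlier one and that on $C^{uu}_\sigma$
is larger. A lattice value of $F_l(-1\GeV^2)$ would bring $r$ down to
$0.012$, and the first error on $C_\sigma^{uu}$ to at most 2.4 MeV.

The two-photon widths have not been addressed, and the same inputs cannot
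give a lower bound for the $f_0(980)$. Its pole, at $(996-24i)$ MeV
\cite{M1}, maps to $\zeta=0.712-0.255\,i$, where $K_-=0.646$. With all the
data used above, the short semi-axes for $\bar uu+\bar dd$, $\bar ss$ and
$\theta^\mu_\mu$ are $4.1$, $2.9$ and $15$, while $|p|$ does not exceed
$1.1$, $0.4$ and $5.1$. Each ellipse contains the origin. Since the
ellipses are optimal, a non-zero $f_0(980)$ coupling can be established
only with further information, such as the kaon input of ref.~\cite{M1}.

In summary, the three $\sigma$ couplings are confined to finite intervals
by the elastic phase shift, a few values of the form factors and one QCD
moment for each operator. The earlier values are confirmed within errors,
and the uncertainty on the coupling to $\theta^\mu_\mu$ is about halved.
Their interpretation changes, however. The bounds \eqref{nduu} and
\eqref{ndth} make no reference to the constituents of the resonance. A
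$q\bar q$ state, a tetraquark, a glueball or a $\pi\pi$ molecule must all
have couplings of at least about 170 MeV to $\bar uu+\bar dd$ and to
$\theta^\mu_\mu$, once they reproduce $\pi\pi$ scattering, the chiral Ward
identities and the QCD moments. The large size of these couplings is
therefore not independent evidence for any one of these pictures.

\end{document}
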